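\documentclass[12pt]{article}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\makeatletter
\@addtoreset{equation}{section}
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\C}{{\bf C}}
\newcommand{\Cn}{{\bf C}^n}
\newcommand{\DD}{{\bf D}}
\newcommand{\PP}{{\cal P}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\begin{center}
{\bf\Large Functions of Polynomial Growth on\\[1mm]
Analytic Sets with Separated Variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip0.7cm

{\small {\sc Abstract.} We consider analytic sets defined by algebraic
relations between entire functions $f_1(z_1),\ldots,f_n(z_n)$ and show
that holomorphic functions of polynomial growth on them are
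polynomials. For the Rubel--Squires--Taylor hypersurfaces
$\sum f_j(z_j)=0$ this holds as soon as three of the $f_j$ are
transcendental, whatever their growth. For transcendental functions of
finite order it holds in every codimension, provided the set has
dimension at least two and the relations satisfy a transversality
condition at infinity. An irreducibility theorem for systems of
equations follows.}

\section{Introduction}

A holomorphic function of polynomial growth on an affine algebraic set
is the restriction of a polynomial. On a transcendental set even
Liouville's theorem can fail, since the unit disk embeds properly in
$\C^2$. A classical family of transcendental sets that retain some
algebraic behavior is formed by the hypersurfaces
\beq\label{eq:rst}
f_1(z_1)+\ldots+f_n(z_n)=0
\eeq
with nonconstant entire functions $f_j$. Rubel, Squires and Taylor
\cite{RST} proved that they are irreducible when $n\ge3$. In other
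words, locally constant functions on their regular parts are constant.
One is then led to ask which bounded holomorphic functions, and more
generally which functions of polynomial growth, such sets can carry.

Demailly \cite{D} answered this for the curve $e^x+e^y=1$: every
holomorphic function of polynomial growth on it is a polynomial. The
curve is an abelian covering of an algebraic one, and related results
for coverings were obtained by Lin \cite{Lin} (bounded functions,
nilpotent coverings) and Brudnyi \cite{B} (polynomial growth, abelian
coverings of compact manifolds). Liouville theorems of another kind,
due to Sibony and Wong \cite{SW}, require the set to be small at
infinity. A general hypersurface (\ref{eq:rst}) has no deck
transformations and can be arbitrarily large. As far as we know, the
analogue of Demailly's theorem for these hypersurfaces has remained
open.

We prove it when at least three of the $f_j$ are transcendental, with
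no restriction on their growth and with the optimal bound for the
degree. For transcendental functions of finite order we then replace
the single linear relation (\ref{eq:rst}) by an algebraic set of any
codimension. In that setting the result also gives a version of the
Rubel--Squires--Taylor theorem for systems.

The proofs are based on subharmonic functions of logarithmic growth.
With respect to the variable $w=f(z)$, the coordinate $z$ behaves like
a function of arbitrarily small logarithmic type. We express this by an
explicit weight, which allows us to take maxima over infinitely many
sheets and to work on the algebraic set below them.

\section{Preliminaries and statement of results}\label{sect:prelim}

Analytic sets are taken with their reduced structure. Holomorphic and
plurisubharmonic functions on them are locally restrictions of such
functions from the ambient space, and the constant $-\infty$ counts as
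subharmonic. We write $\DD(a,r)$ for an open disk and
$M(r,f)=\max_{|z|=r}|f(z)|$. The letter $N$ stands for a fixed
nonnegative integer.

Let $f$ be a transcendental entire function. Since $\log M(r,f)$ is
convex in $\log r$ with unbounded slope,
\beq\label{eq:trans}
\log r=o(\log M(r,f)),\qquad \frac{M(2r,f)}{M(r,f)}\to\infty
\qquad(r\to\infty).
\eeq
By Picard's theorem, the set $E(f)$ of the values that $f$ takes only
finitely many times has at most one element.

A subharmonic function $u$ in $\C$ has {\it type at most} $\sigma$ if
$u(s)\le\sigma\log^+|s|+C$. By the three circles theorem, it then
satisfies
\beq\label{eq:type}
u(s)\le\max_{|\zeta|\le r}u(\zeta)+\sigma\log^+|s/r|
\qquad\forall r>0.
\eeq

Our first result concerns hypersurfaces.

\begin{theo}\label{theo:hyp}
Let $f_1,\ldots,f_n$ be entire functions, at least three of them
transcendental, and let $X\subset\Cn$ be the hypersurface
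{\rm(\ref{eq:rst})}. Then any holomorphic function $\vp$ on $X$ with
\beq\label{eq:growth}
|\vp(z)|\le C(1+|z|)^N
\eeq
is the restriction of a unique polynomial, and its degree is at most
$N$.
\end{theo}

Now let $A\subset\Cn$ be an irreducible algebraic set of dimension at
least two, and let $\overline A$ be its closure in ${\bf P}^n$. Denote
by $H_1,\ldots,H_n$ the coordinate hyperplanes and by $H_0$ the
hyperplane at infinity. We call $A$ {\it transversal at infinity} if,
for each $j\ge1$, the set $\overline A$ meets $H_0\cap H_j$
transversally at some smooth point of $\overline A$ that lies on none
of the remaining hyperplanes $H_i$. The hyperplane $\sum w_j=0$ has
this property when $n\ge3$. Put
$$F(z)=(f_1(z_1),\ldots,f_n(z_n)).$$

\begin{theo}\label{theo:gen}
Let $A$ be transversal at infinity, $A'$ a nonempty Zariski open subset
of $A$, and $f_1,\ldots,f_n$ transcendental entire functions of finite
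order. Then any holomorphic function on $F^{-1}(A')$ satisfying
{\rm(\ref{eq:growth})} is the restriction of a unique polynomial, and
its degree in each variable is at most $N$.
\end{theo}

{\it Remark.} One transcendental function is not enough in
Theorem~\ref{theo:hyp}: on the hypersurface $e^{z_1}+z_2+z_3=0$, the
function $e^{z_1/2}$ has polynomial growth and is not a polynomial. We
do not settle the case of exactly two transcendental functions with
$n\ge3$, and we do not know whether finite order is needed in
Theorem~\ref{theo:gen}.

\medskip
In both proofs we consider the divided differences of $\vp$ with
respect to one variable $z_j$, taken at distinct roots
$x_0,\ldots,x_k$ of an equation $f_j(x)=c$. For a function $\Phi$ of
one variable, the divided difference is
$$
\Phi[x_0,\ldots,x_k]=\sum_{\nu}
\frac{\Phi(x_\nu)}{\prod_{\mu\ne\nu}(x_\nu-x_\mu)}.
$$
It vanishes for all choices of nodes in a given set if and only if
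$\Phi$ agrees on that set with a polynomial of degree less than $k$. If
$\Phi$ is holomorphic for $|x|\le R$ and all $|x_\nu|\le R/2$, Cauchy's
formula gives
\beq\label{eq:dd}
|\Phi[x_0,\ldots,x_k]|\le2^{k+1}R^{-k}\max_{|x|=R}|\Phi(x)|.
\eeq

Far from the origin, our sets contain analytic disks parametrized by
$\{|z_j|\le R\}$ with $R$ large, and there (\ref{eq:dd}) makes the
divided differences small. The weights of Section~\ref{sect:weights}
carry this smallness back to a fixed point, at the cost of a power of
$R$ that does not depend on $k$. So the divided differences of high
order vanish, and $z_j$ can be eliminated as explained in
Section~\ref{sect:elim}. The disks are produced by the Wiman--Valiron
theory in Section~\ref{sect:hyp} and by polynomial approximation in
Section~\ref{sect:gen}. Section~\ref{sect:lin} treats irreducibility
and shows that for linear systems the transversality condition is
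necessary.

\section{Weights of small type}\label{sect:weights}

We start with a form of the standard fact that the maximum over the
fibers of a branched covering is subharmonic.

\begin{lem}\label{lem:max}
Let $S$ be a Riemann surface, $Y\subset S\times\C^m$ a closed analytic
set of pure dimension one, and $u$ a plurisubharmonic function on $Y$.
Assume that $u(s,z)\to-\infty$ as $|z|\to\infty$, locally uniformly in
$s$. Then
$$\widehat u(s)=\sup\{u(s,z):\:(s,z)\in Y\}$$
is subharmonic on $S$, with the convention $\sup\emptyset=-\infty$.
\end{lem}

{\it Proof.} The sets $\{u\ge b\}$ are proper over $S$, so $\widehat u$
is upper semicontinuous. Let $h$ be harmonic near a closed coordinate
disk $\overline\Delta$, with $\widehat u\le h$ on $\partial\Delta$.
Suppose $u-h$ is positive somewhere over $\Delta$. Then its maximum
over $\overline\Delta$ is attained on a nonempty compact set $K$ lying
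over $\Delta$. By the maximum principle on the local branches of $Y$,
the set $K$ is open in $Y$. So it is a compact curve in
$\Delta\times\C^m$, which is impossible.

\medskip
The next lemma gives the weight used throughout the paper. It is a
subharmonic substitute for the superharmonic function
$-\log^+|z/\rho|$.

\begin{lem}\label{lem:weight}
Let $f$ be a transcendental entire function. For all sufficiently large
$\rho$ there is a continuous subharmonic function $v=v_{f,\rho}$ in
$\C$ such that
\beq\label{eq:weight}
-\log16\le v(z)+\log^+|z/\rho|-\ep\log^+|f(z)/M|\le0,
\eeq
where $M=M(\rho,f)$ and $\ep=2\log\rho/\log M$.
\end{lem}

{\it Proof.} Let $D$ be the component of $\{|f|<M\}$ containing $0$. It
is simply connected by the maximum principle, and its boundary is at
distance $\rho$ from $0$. Let $G\ge0$ be its Green function with pole
at $0$, extended by zero outside $D$. Then $G$ is continuous in
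$\C\setminus\{0\}$.

By Koebe's theorems, a conformal map $\chi:\DD(0,1)\to D$ with
$\chi(0)=0$ satisfies $|\chi'(0)|\le4\rho$, and
$|\chi(\zeta)|\le16\rho|\zeta|$ for $|\zeta|\le1/2$. Together with the
inclusion $\DD(0,\rho)\subset D$, this gives
\beq\label{eq:green}
\log^+|\rho/z|\le G(z)\le\log^+|\rho/z|+\log16.
\eeq
Hence the function
$$v(z)=\log|\rho/z|-G(z)+\ep\log^+|f(z)/M|$$
satisfies (\ref{eq:weight}). It is harmonic in $D$ and subharmonic
outside $\overline D$, so only the points of $\partial D$ remain to be
checked.

The function $G+\ep\log|f/M|$ is subharmonic and bounded above in
$D\cap\{|z|>1\}$, and it vanishes on $\partial D$. On $|z|=1$ it does
not exceed
$$\log(16\rho)-\ep\log\frac{M}{M(1,f)},$$
which is negative for large $\rho$. By the Phragm\'en--Lindel\"of
principle, $-G\ge\ep\log|f/M|$ in $D\cap\{|z|>1\}$. Therefore
$$v(z)\ge\log|\rho/z|+\ep\log|f(z)/M|,\qquad|z|>1,$$
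with equality on $\partial D$. The right-hand side is subharmonic, so
$v$ has the submean value property on $\partial D$, and the lemma is
proved.

\medskip
Note that $\ep\to0$ as $\rho\to\infty$, by (\ref{eq:trans}). We use
this first to measure the cost of recovering a polynomial from its
values on a fiber of $f$. Let $\|P\|$ be the largest modulus of the
coefficients of $P\in\C[x]$, and for $s\notin E(f)$ put
$$
\kappa_f(s)=\sup\{\|P\|:\:\deg P\le N,\
|P(x)|\le(1+|x|)^N\ {\rm on}\ f^{-1}(s)\}.
$$
Clearly $\kappa_f\ge1$.

\begin{lem}\label{lem:theta}
The function $\kappa_f$ is locally bounded in $\C\setminus E(f)$. For
each $\delta>0$ there is a subharmonic function $\theta_\delta$ in $\C$
with
\beq\label{eq:theta}
\theta_\delta(s)\le\delta\log^+|s|,\qquad
\log\kappa_f(s)+\theta_\delta(s)\le\delta\log^+|s|+C_\delta,
\eeq
and $\theta_\delta\to0$ in $L^1_{loc}(\C)$ as $\delta\to0$.
\end{lem}

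{\it Proof.} For $x=(x_0,\ldots,x_N)$ let
$W(x)=\prod_{\mu<\nu}(x_\nu-x_\mu)$. If all $x_\nu\in f^{-1}(s)$,
Lagrange's interpolation formula gives
\beq\label{eq:lagr}
\kappa_f(s)\,|W(x)|\le(N+1)\prod_\nu(1+|x_\nu|)^N.
\eeq
Since $f$ is an open map and $f^{-1}(s)$ is infinite for
$s\notin E(f)$, the first assertion follows.

Take $v=v_{f,\rho}$ with $\rho$ so large that $(N+1)^2\ep\le\delta$,
and apply Lemma~\ref{lem:max} to
$$u(s,x)=\log|W(x)|+(N+1)\sum_\nu v(x_\nu)$$
on the curve $f(x_0)=\ldots=f(x_N)=s$. This is allowed because
$|W(x)|\le\prod(1+|x_\nu|)^N$. The function $\widehat u$ is subharmonic
and not identically $-\infty$. Let $\theta_\delta$ be $\widehat u$
minus its maximum on the closed unit disk.

The second inequality in (\ref{eq:theta}) follows from (\ref{eq:lagr})
and (\ref{eq:weight}). Since $\kappa_f\ge1$, it shows that
$\theta_\delta$ has type at most $\delta$, and (\ref{eq:type}) gives
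the first one. With our normalization, the family
$\{\theta_\delta\}_{\delta\le1}$ is relatively compact in $L^1_{loc}$.
Any limit as $\delta\to0$ is a nonpositive subharmonic function in
$\C$, so it is constant, and the constant is $0$ by Hartogs' lemma.

\section{Elimination of variables}\label{sect:elim}

A function that is polynomial along the fibers can be replaced by its
coefficients.

\begin{lem}\label{lem:coef}
Let $f$ be a transcendental entire function, $Y$ an analytic set, and
$t:Y\to\C\setminus E(f)$ a holomorphic function that is nonconstant on
each irreducible component. Let $\vp$ be holomorphic on
$\{(p,x)\in Y\times\C:\:f(x)=t(p)\}$, with
$$|\vp(p,x)|\le H(p)(1+|x|)^N,\qquad H(p)<\infty.$$
Suppose that $\vp(p,\cdot)$ is the restriction of a polynomial for all
$p$ in a dense subset of $Y$. Then
$$\vp(p,x)=\sum_{m=0}^Nc_m(p)\,x^m,$$
where the $c_m$ are holomorphic on $Y$ and
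$|c_m(p)|\le H(p)\,\kappa_f(t(p))$.
\end{lem}

{\it Proof.} The fibers are unbounded, so the polynomials in question
have degree at most $N$. Fix $p_0\in Y$ and $N+1$ distinct roots of
$f=t(p_0)$. Surround them by small disjoint circles, with union
$\Gamma$, and extend $\vp$ to a holomorphic function of $(p,x)$ for $p$
near $p_0$ and $x$ on or inside $\Gamma$. Let $Q_p$ be the monic
polynomial whose zeros are the roots of $f=t(p)$ inside $\Gamma$,
counted with multiplicities. The interpolation polynomial
$$
P_p(x)=\frac1{2\pi i}\int_\Gamma\frac{\vp(p,\xi)}{Q_p(\xi)}\,
\frac{Q_p(\xi)-Q_p(x)}{\xi-x}\,d\xi
$$
has coefficients holomorphic in $p$.

For a dense set of $p$ near $p_0$, the zeros of $Q_p$ are simple and
$\vp(p,\cdot)$ is a polynomial of degree at most $N<\deg Q_p$, which
must then be $P_p$. By continuity and the openness of $f$, for every
$p$ near $p_0$ the polynomial $P_p$ has degree at most $N$ and agrees
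with $\vp$ on the whole fiber. These properties determine it, so its
coefficients are globally defined. The bound for them is the definition
of $\kappa_f$.

\medskip
The elimination produces the extra factor $\kappa_f$, and we now show
how to remove it. In the rest of this section, $f_1,\ldots,f_n$ are
arbitrary transcendental entire functions, and $A\subset\Cn$ is an
irreducible algebraic set of dimension $p\ge1$ on which no coordinate
is constant. Let $A'$ be a nonempty Zariski open subset of $A$ on which
$w_j\notin E(f_j)$ for all $j$. For $I\subset\{1,\ldots,n\}$ put
$$X_I=\{(w,z)\in A'\times\C^I:\:f_i(z_i)=w_i,\ i\in I\}.$$
This set is defined by $|I|$ equations and has discrete fibers over
$A'$, so it has pure dimension $p$. For $I=\emptyset$ it is $A'$, and
for $I=\{1,\ldots,n\}$ it is isomorphic to $F^{-1}(A')$. Let $\PP_I$ be
the class of holomorphic functions on $X_I$ such that
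\beq\label{eq:class}
|\vp(w,z)|\le C\prod_{i\in I}(1+|z_i|)^N
\prod_{j\notin I}\kappa_{f_j}(w_j).
\eeq

Given a large number $M$, define $\rho_i$ by $M(\rho_i,f_i)=M$, and put
\beq\label{eq:rho}
v_i=v_{f_i,\rho_i},\qquad\rho=\max_{i\in I}\rho_i,
\eeq
with $\rho=1$ if $I=\emptyset$.

\begin{prop}\label{prop:bound}
For each $\vp\in\PP_I$ there is a constant $C$ such that, for all large
$M$ and all $(w,z)\in X_I$,
\beq\label{eq:bound}
\log|\vp|\le(N+1)\sum_{i\in I}\log^+|z_i/\rho_i|
+2n(N+1)\left(1+\frac{\log^+|w|}{\log M}\right)\log\rho+C.
\eeq
\end{prop}

Thus the bound involves only the functions $f_i$ with $i\in I$.

\medskip
{\it Proof.} Choose a linear map $\pi:\Cn\to\C^p$ with
$|w|\le C(1+|\pi(w)|)$ on $A$. Then $Z=\pi(A\setminus A')$ is a proper
algebraic subset of $\C^p$. Fix a closed ball $B$, with center $y_0$
and radius $r_0$, disjoint from $Z$.

For $0<\delta\le1$, let $\theta_{j,\delta}$ be given by
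Lemma~\ref{lem:theta} for $f_j$, and consider the plurisubharmonic
function
$$
u_\delta=\log|\vp|+(N+1)\sum_{i\in I}v_i(z_i)
+\sum_{j\notin I}\theta_{j,\delta}(w_j)
$$
on $X_I$. Put $\sigma=2n(N+1)\log\rho/\log M$. Since
$\log(1+|z_i|)\le\log(2\rho_i)+\log^+|z_i/\rho_i|$, relations
(\ref{eq:class}), (\ref{eq:weight}) and (\ref{eq:theta}) imply
\beq\label{eq:udelta}
u_\delta\le nN\log\rho-\sum_{i\in I}\log^+|z_i/\rho_i|
+(\sigma+n\delta)\log^+|w|+C_\delta.
\eeq
Over $B$, both $|w|$ and the factors $\kappa_{f_j}(w_j)$ are bounded,
and the first inequality in (\ref{eq:theta}) gives
\beq\label{eq:overB}
u_\delta\le nN\log\rho+C
\eeq
with $C$ independent of $\delta$ and $M$.

Let $L$ be a complex line through $y_0$. It meets $Z$ in a finite set,
and the part of $X_I$ over $L\setminus Z$ has pure dimension one. By
(\ref{eq:udelta}) and Lemma~\ref{lem:max}, the maximum of $u_\delta$
over the fibers is subharmonic on $L\setminus Z$. By (\ref{eq:udelta})
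again, it extends across $L\cap Z$ and has type at most
$\sigma+n\delta$. Now (\ref{eq:type}) and (\ref{eq:overB}) give
$$
u_\delta\le nN\log\rho+C
+(\sigma+n\delta)\log^+\frac{|\pi(w)-y_0|}{r_0},\qquad\pi(w)\notin Z.
$$

Let $\delta\to0$ along a sequence for which all $\theta_{j,\delta}$
tend to zero almost everywhere. As $\sigma\le1$ for large $M$, we get
$$
\log|\vp|+(N+1)\sum_{i\in I}v_i(z_i)\le nN\log\rho+\sigma\log^+|w|+C
$$
on a dense subset of $X_I$, and so everywhere by continuity. The lower
bound in (\ref{eq:weight}) completes the proof.

\section{Hypersurfaces: functions of arbitrary growth}\label{sect:hyp}

We need two classical results.

The first comes from the Wiman--Valiron theory \cite{H}. Let $g$ be a
transcendental entire function, $\nu(s)\to\infty$ its central index,
and $y_s$ a point with $|y_s|=s$ and $|g(y_s)|=M(s,g)$. As $s\to\infty$
outside a set ${\cal E}$ of finite logarithmic measure,
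$$g(y_se^{\tau/\nu(s)})/g(y_s)\to e^\tau$$
locally uniformly in $\tau$. By Rouch\'e's theorem, for large
$s\notin{\cal E}$ there is therefore a holomorphic branch of $g^{-1}$,
\beq\label{eq:wv}
\eta_s:\DD\left(g(y_s),{\textstyle\frac12}M(s,g)\right)\to\DD(0,2s),
\qquad\eta_s(g(y_s))=y_s.
\eeq

The second is Cartan's estimate, which follows from the Riesz
representation, Harnack's inequality and Cartan's lemma
\cite[Lecture 11]{Le}. There is an absolute constant $C_0$ with the
following property. If $u\le0$ is subharmonic in $\DD(0,8R)$ and
$u(y^0)\ge-b$ for some $|y^0|\le R$, then
\beq\label{eq:cartan}
u(y)\ge-C_0b,\qquad|y|\le4R,
\eeq
outside a union of disks whose radii add up to at most $R/10$.

\begin{prop}\label{prop:three}
Theorem~{\rm\ref{theo:hyp}} has the following weak form for $n=3$: for
at least one of the three variables, $\vp$ is the restriction of a
polynomial in that variable whenever the other two are fixed.
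\end{prop}

{\it Proof.} Given $R$, call $f$ the one of the three functions whose
maximum modulus on $|z|=R$ is smallest. Of the other two, call $g$ the
one whose maximum modulus on $|z|=8R$ is smaller, and call the last one
$h$. One labeling occurs for a sequence $R\to\infty$, and we consider
only such $R$. Thus $X=\{f(x)+g(y)+h(z)=0\}$ and
\beq\label{eq:order}
M(R,f)\le M(R,g),\qquad M(8R,g)\le M(8R,h).
\eeq

Fix an integer $k>3N+2NC_0$ and distinct roots $x_0,\ldots,x_k$ of an
equation $f(x)=c$. On the curve $Y=\{g(y)+h(z)=-c\}$ consider the
holomorphic function
$$\psi(y,z)=\vp(\cdot,y,z)[x_0,\ldots,x_k].$$
We have to show that $\psi=0$. Suppose $\psi(y^0,z^0)\ne0$. Below, $C$
denotes constants independent of $R$.

Put $v=v_{h,16R}$ and $u=\log|\psi|+(N+1)v(z)$. Since
$|\psi|\le C(1+|y|)^N(1+|z|)^N$, Lemma~\ref{lem:max} shows that
$$\widehat u(y)=\sup\{u(y,z):\:(y,z)\in Y\}$$
is subharmonic in $\C$. If $(y,z)\in Y$, $|y|\le8R$ and $R$ is large,
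then (\ref{eq:order}) and (\ref{eq:trans}) give
$|h(z)|\le M(16R,h)$. At such points (\ref{eq:weight}) implies
\beq\label{eq:dump}
N\log(1+|z|)+(N+1)v(z)\le N\log R+C.
\eeq
Also $v(z^0)\ge-\log16$. Hence
$$
\widehat u\le2N\log R+C\quad{\rm in}\ \DD(0,8R),
\qquad\widehat u(y^0)\ge-C.
$$
Apply (\ref{eq:cartan}) to $\widehat u-2N\log R-C$. The set
${\cal E}\cap[2R,4R]$ has length $o(R)$, so there is
$s\in[2R,4R]\setminus{\cal E}$ for which the circle $|y|=s$ misses the
exceptional disks. In particular,
\beq\label{eq:low}
\widehat u(y_s)\ge-2NC_0\log R-C.
\eeq

On the other hand, for $|x|\le R$ and $R$ large,
$$|c-f(x)|\le|c|+M(R,g)<{\textstyle\frac12}M(s,g)$$
by (\ref{eq:order}) and (\ref{eq:trans}). So
$y(x)=\eta_s(g(y_s)+c-f(x))$ is defined for $|x|\le R$, and
$y(x_\nu)=y_s$ for all $\nu$. For any $z$ with $(y_s,z)\in Y$, the
points $(x,y(x),z)$ belong to $X$. The function
$\Phi(x)=\vp(x,y(x),z)$ is holomorphic and bounded by
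$CR^{2N}(1+|z|)^N$, so (\ref{eq:dd}) gives
$$|\psi(y_s,z)|\le CR^{2N-k}(1+|z|)^N.$$
In view of (\ref{eq:dump}), it follows that
$\widehat u(y_s)\le(3N-k)\log R+C$. For large $R$ this contradicts
(\ref{eq:low}), which proves the proposition.

\medskip
{\it Proof of Theorem \ref{theo:hyp}.} Let $f_1,f_2,f_3$ be
transcendental. Write $z=(z_1,z')$ and
$t(z')=f_2(z_2)+\ldots+f_n(z_n)$.

Assume first that $\vp$ is polynomial in $z_1$ for each fixed $z'$. By
Lemma~\ref{lem:coef}, we have $\vp=\sum c_m(z')z_1^m$ over the
connected open set $\Omega=\{z':\:-t(z')\notin E(f_1)\}$, with
$$|c_m(z')|\le C(1+|z'|)^N\kappa_{f_1}(-t(z')).$$
Fix $a\in\Omega$. As $t$ is not a polynomial, the function
$t_e(\zeta)=t(a+\zeta e)$ is transcendental for a dense set of
directions $e$. For such $e$, apply Proposition~\ref{prop:bound} to the
line $A=\{w_1+w_2=0\}\subset\C^2$, the functions $f_1$ and $t_e$, and
$I=\{2\}$. Here $X_I$ is the $\zeta$-plane with a discrete set removed,
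and $c_m(a+\zeta e)$ belongs to $\PP_I$. If $|\zeta|\le\rho$, then
$|w|\le2M$, and (\ref{eq:bound}) gives
$$\log|c_m(a+\zeta e)|\le9(N+1)\log\rho+C$$
for all large $\rho$. So the singularities are removable, and
$c_m(a+\zeta e)$ is a polynomial of degree at most $9(N+1)$. The
homogeneous Taylor components of $c_m$ at $a$ of higher degree thus
vanish on a dense set of directions. Hence all $c_m$ are polynomials,
and by continuity $\vp$ is a polynomial on the whole of $X$.

For $n=3$, the assumption just made holds after renumbering the
variables, by Proposition~\ref{prop:three}. For $n>3$, we fix
$z_4,\ldots,z_n$ and apply the case $n=3$, which shows that the
assumption holds again. So $\vp$ is always the restriction of a
polynomial $P$. It is unique because, for any $z_4,\ldots,z_n$, the
corresponding slice of $X$ contains a product of three infinite sets.

Finally, suppose $\deg P>N$, and choose a vector $e$ at which the
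leading form of $P$ does not vanish. By (\ref{eq:growth}), $X$ meets a
conic neighborhood of the line $\C e$ in a bounded set. So in suitable
linear coordinates $(\xi',\xi_n)$ we have $|\xi_n|\le C(1+|\xi'|)$ on
$X$. By Rudin's criterion \cite{Ru}, a hypersurface contained in such a
region is algebraic. But some lines parallel to the $z_1$-axis meet $X$
in infinite discrete sets. This contradiction completes the proof.

\section{Arbitrary codimension: functions of finite order}
\label{sect:gen}

In higher codimension, a motion of $z_j$ has to be compensated by
several variables at once, and we cannot place all of them at points of
maximum modulus. For functions of finite order, however, large inverse
branches exist over most values.

\begin{lem}\label{lem:branch}
Let $f$ be a transcendental entire function of finite order, and let
$\alpha>0$ be sufficiently small. For every large $M$ there is a set
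$\Sigma\subset\C$ of at most $M^{1/2}$ points with the following
property. If $|z|\le M^\alpha$ and ${\rm dist}\,(f(z),\Sigma)\ge M^2$,
then $f^{-1}$ has a holomorphic branch $\eta$ on $\DD(f(z),M^2/8)$ with
$\eta(f(z))=z$ and $|\eta|\le9|z|$.
\end{lem}

{\it Proof.} Let $P$ be the Taylor polynomial of $f$ of order
$d=[M^{1/2}]$. If $\alpha$ times the order of $f$ is less than $1/2$,
Cauchy's inequalities give, for large $M$,
$$
|f-P|\le2^{-d}M(18M^\alpha,f)\le1
\quad{\rm on}\ \overline\DD(0,9M^\alpha).
$$
Let $\Sigma$ consist of $P(0)$ and the critical values of $P$.

For $z$ as in the statement, the disk $\DD(P(z),M^2/2)$ misses
$\Sigma$. So it carries a univalent branch $\chi$ of $P^{-1}$ with
$\chi(P(z))=z$, and $\chi$ omits $0$. By Koebe's theorems,
$|\chi|\le9|z|$ on $\overline\DD(P(z),M^2/4)$, and thus
$|f(\chi(\xi))-\xi|\le1$ there. By Rouch\'e's theorem, for
$|w-f(z)|<M^2/8$ the equation $f(\chi(\xi))=w$ has exactly one root
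$\xi(w)$ in that disk. We put $\eta(w)=\chi(\xi(w))$.

\medskip
The transversality condition enters through the next statement.

\begin{lem}\label{lem:geom}
Let $A$ be transversal at infinity, and let $q\in H_0\cap H_j$ be a
point as in the definition.

{\rm(i)} There are $c_0,C>0$ such that for any $w\in A$ close to $q$ we
have $|w_i|\ge|w|/C$ for $i\ne j$, and there is a holomorphic map
$\gamma:\DD(0,c_0|w|)\to A$ with
$$\gamma(w_j)=w,\qquad\gamma_j(t)=t,\qquad|\gamma'|\le C.$$

{\rm(ii)} For all but finitely many $c$, each point of
$A_c=A\cap\{w_j=c\}$ lies on an irreducible algebraic curve in $A_c$
whose closure contains $q$.
\end{lem}

{\it Proof.} Take $l\ne j$. By transversality, $\sigma=1/w_l$ and
$\tau=w_j/w_l$ can be completed to local coordinates
$(\sigma,\tau,\xi)$ on $\overline A$ centered at $q$. For $i\ne j$ we
have $w_i=a_i(\sigma,\tau,\xi)/\sigma$, where $a_i$ is holomorphic and
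$a_i(0)\ne0$. If $w$ has coordinates $(\sigma,\tau,\xi)$, let
$\gamma(t)$ be the point with coordinates $(\sigma,t\sigma,\xi)$. Then
$\gamma_j(t)=t$ and $\gamma_i'=\partial a_i/\partial\tau$, which proves
(i).

Let a rational function on $A$ be algebraic over $\C(w_j)$. Its
restriction to a generic disk $\gamma$ of large radius is a
single-valued branch of an algebraic function, on a disk that contains
all its finite branch points. This branch is fixed by the monodromy, so
the function is rational in $w_j$. Thus $\C(w_j)$ is algebraically
closed in $\C(A)$, and by Bertini's theorem $A_c$ is irreducible for
all but finitely many $c$. The points $(\sigma,c\sigma,0)$ of $A_c$
tend to $q$ as $\sigma\to0$. Any two points of an irreducible variety
lie on an irreducible curve \cite[\S6]{M}, and (ii) follows.

\medskip
{\it Proof of Theorem \ref{theo:gen}.} By Lemma~\ref{lem:geom}, no
coordinate is constant on $A$. By continuity we may shrink $A'$, so we
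assume the setting of Section~\ref{sect:elim}. We prove by induction on
$|I|$ that {\sl every $\vp\in\PP_I$ is a polynomial in the variables
$z_i$, $i\in I$, of degree at most $N$ in each of them}. For
$I=\{1,\ldots,n\}$ this gives the theorem, the uniqueness being clear
since the fibers of $F$ over $A'$ are products of infinite sets.

If $I=\emptyset$, then $\vp$ is bounded on $A'$ by
Proposition~\ref{prop:bound}, and so it is constant.

Let $I\ne\emptyset$. Choose $j\in I$ such that $\rho_j=\rho$ in
(\ref{eq:rho}) for a sequence $M\to\infty$. We consider only such $M$,
and put $J=I\setminus\{j\}$. Fix a point $(w^0,z^0)\in X_J$ for which
$c=w^0_j$ is not one of the exceptional values in
Lemma~\ref{lem:geom}(ii). Such points are dense in $X_J$. It suffices
to show that $\vp$ is polynomial in $z_j$ on the fiber over
$(w^0,z^0)$. Indeed, Lemma~\ref{lem:coef} then gives
$\vp=\sum_{m\le N}c_mz_j^m$ with $c_m\in\PP_J$, and the induction
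hypothesis applies.

\smallskip
{\sl A subharmonic function on a curve.} Let $S$ be the compact Riemann
surface that normalizes a curve through $w^0$ as in
Lemma~\ref{lem:geom}(ii), and let $s^0\in S$ lie over $w^0$. Let
$a_1,\ldots,a_m$ be the points of $S$ over $H_0$, with $a_1$ over $q$.
Fix a local coordinate $\zeta$ at each $a_\nu$. Denote by $S_M$ the
complement of the closed disks $|\zeta|\le M^{-3}$, and by
$\Gamma_1,\ldots,\Gamma_m$ its boundary circles. On $\overline{S_M}$ we
have $\log^+|w|=O(\log M)$.

Take distinct roots $x_0,\ldots,x_k$ of $f_j=c$. Over the points of $S$
that are mapped into $A'$, which are all but finitely many, consider
the curve
$$Y=\{(s,z):\:z\in\C^J,\ f_i(z_i)=w_i(s),\ i\in J\}.$$
Let $\psi$ be the divided difference of $\vp$ in $z_j$ at the nodes
$x_\nu$, viewed as a holomorphic function on $Y$, and put
$$u=\log|\psi|+(N+2)\sum_{i\in J}v_i(z_i).$$
From now on, $C_1$ denotes a sufficiently large constant independent of
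$k$, of the nodes and of $M$, while $C$ may depend on $k$ and on the
nodes but not on $M$. By (\ref{eq:bound}) and (\ref{eq:weight}), over a
neighborhood of $\overline{S_M}$ we have
\beq\label{eq:all}
u\le C_1\log\rho-\sum_{i\in J}\log^+|z_i/\rho_i|+C.
\eeq
By Lemma~\ref{lem:max}, $\widehat u$ is subharmonic there outside a
finite set. Being bounded above, it extends across that set.

\smallskip
{\sl A better bound on most of $\Gamma_1$.} Apply
Lemma~\ref{lem:branch} to all $f_i$, $i\in J$, with a common $\alpha$,
and let $\Sigma_i$ be the resulting sets. Put
$$
\Gamma^*=\{s\in\Gamma_1:\:{\rm dist}\,(w_i(s),\Sigma_i)\ge M^2\
\ \forall i\in J\}.
$$
We claim that for large $M$,
\beq\label{eq:gain}
\widehat u\le(C_1-k)\log\rho+C\quad{\rm on}\ \Gamma^*.
\eeq

Let $s\in\Gamma^*$ and $(s,z)\in Y$. If $|z_i|>M^\alpha$ for some
$i\in J$, the required bound for $u(s,z)$ follows from (\ref{eq:all}),
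because $\log\rho=o(\log M)$.

Otherwise, let $\eta_i$ be the branches of $f_i^{-1}$ through $z_i$
given by Lemma~\ref{lem:branch}, and let $\gamma$ be the disk through
$w(s)$ given by Lemma~\ref{lem:geom}(i). As $|w(s)|\ge M^3/C$, this
disk is defined for $|t|\le M$, and $|\gamma(t)-w(s)|\le CM<M^2/8$
there. Since $|f_j(x)|\le M$ for $|x|\le\rho_j=\rho$, the formulas
$$
w=\gamma(f_j(x)),\qquad z_j=x,\qquad
z_i(x)=\eta_i(\gamma_i(f_j(x))),\quad i\in J,
$$
define an analytic disk parametrized by $|x|\le\rho$. At $x=x_\nu$ it
passes through the point $(w(s),z,x_\nu)$ of $X_I$, so it lies in $X_I$
except for finitely many $x$. Let $\Phi(x)$ be the value of $\vp$ on
it. By (\ref{eq:bound}) and the inequalities $|\eta_i|\le9|z_i|$,
$$
\log|\Phi|\le(N+1)\sum_{i\in J}\log^+|z_i/\rho_i|+C_1\log\rho+C.
$$
In particular, $\Phi$ is holomorphic for $|x|\le\rho$. Now
(\ref{eq:dd}) with $R=\rho$, together with (\ref{eq:weight}), gives
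(\ref{eq:gain}) after increasing $C_1$.

\smallskip
{\sl Harmonic measure of $\Gamma^*$.} By Lemma~\ref{lem:geom}(i), near
$a_1$ we have $w_i=b_i\zeta^{-d}(1+O(\zeta))$ for $i\ne j$, with
$d\ge1$ and $b_i\ne0$. So the points of $\Gamma_1$ at which $w_i$ lies
in a given disk of radius $M^2$ form a set of relative length
$O(1/M)$. Consequently, $\Gamma_1\setminus\Gamma^*$ has relative length
$O(M^{-1/2})$.

Let $\omega$ be the harmonic measure of $S_M$ at $s^0$. For $\nu\ne1$
there is a harmonic function on $S\setminus\{a_1,a_\nu\}$ with the
singularities $-\log|\zeta|$ at $a_1$ and $\log|\zeta|$ at $a_\nu$.
Integrating it against $\omega$, we get
$\omega(\Gamma_1)-\omega(\Gamma_\nu)=O(1/\log M)$. Hence
$\omega(\Gamma_1)\to1/m$.

Furthermore, by Harnack's inequality the Green function of $S_M$ with
pole at $s^0$ is constant on $|\zeta|=2M^{-3}$ up to an absolute
factor. By the maximum principle, it is comparable to a multiple of
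$\log|M^3\zeta|$ between that circle and $\Gamma_1$. So the density of
$\omega$ on $\Gamma_1$ is constant up to an absolute factor as well.
Therefore $\omega(\Gamma^*)\ge1/(2m)$ for large $M$.

\smallskip
{\sl Conclusion.} Since $v_i(z_i^0)\ge-\log16$, the submean value
inequality, (\ref{eq:all}) and (\ref{eq:gain}) give
$$
\log|\psi(s^0,z^0)|\le\widehat u(s^0)+C
\le\int\widehat u\,d\omega+C
\le\left(C_1-\frac k{2m}\right)\log\rho+C.
$$
Take $k>2mC_1$ and let $M\to\infty$. We get $\psi(s^0,z^0)=0$ for every
choice of the nodes. So $\vp$ is polynomial in $z_j$ on the fiber over
$(w^0,z^0)$, and the theorem is proved.

\section{Irreducibility and linear systems}\label{sect:lin}

The case $N=0$ of Theorem~\ref{theo:gen} gives the following
counterpart of the Rubel--Squires--Taylor theorem.

\begin{cor}\label{cor:irr}
Let $A$ be transversal at infinity and let $f_1,\ldots,f_n$ be
transcendental entire functions of finite order. Then $F^{-1}(A)$ is
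irreducible, and every bounded holomorphic function on its regular part
is constant.
\end{cor}

{\it Proof.} The coordinates used in Lemma~\ref{lem:geom} show that
$dw_i\wedge dw_j\not\equiv0$ on $A$ for $i\ne j$. Let $A'$ be the set
of the smooth points of $A$ at which none of these forms vanishes. The
set $F^{-1}(A')$ is isomorphic to the complete intersection
$\{f_i(z_i)=w_i,\ 1\le i\le n\}$ in the manifold $A'\times\Cn$. The
differentials of these equations are independent wherever at most one
of the derivatives $f_i'(z_i)$ vanishes, and the remaining points form
a set of codimension at least two. So $F^{-1}(A')$ is normal, by
Serre's criterion.

Bounded holomorphic functions on its regular part are therefore
holomorphic on all of it, and they are constant by
Theorem~\ref{theo:gen}. This applies, in particular, to thecharacteristic functions of the irreducible components. Since
$F^{-1}(A')$ is dense in $F^{-1}(A)$, both assertions follow.

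\medskip
For linear relations, the hypothesis on $A$ is exact.

\begin{cor}\label{cor:lin}
For an affine subspace $A\subset\Cn$ of dimension at least two, the
following conditions are equivalent:

{\rm(a)} the differentials of the coordinates are pairwise linearly
independent on $A$;

{\rm(b)} for all transcendental entire $f_j$ of finite order,
$F^{-1}(A)$ is irreducible;

{\rm(c)} for all transcendental entire $f_j$ of finite order, every
holomorphic function of polynomial growth on $F^{-1}(A)$ is the
restriction of a polynomial.
\end{cor}

{\it Proof.} Condition (a) says precisely that $A$ is transversal at
infinity, so it implies (b) and (c).

If (a) fails, then $w_i=aw_j+b$ on $A$ for some $i\ne j$. When $a=0$,
take $f_i=e^z+b-1$ and $\lambda=z_i$. When no coordinate is constant on
$A$, we have $a\ne0$, and we take $f_j=e^z$, $f_i=ae^z+b$ and
$\lambda=z_i-z_j$. Let the other functions be $\sin z$. In both cases
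$F^{-1}(A)$ is nonempty and invariant under $z_i\mapsto z_i+2\pi\sqrt{-1}$,
and $e^\lambda=1$ on it. The function $e^{\lambda/2}$ takes the values
$1$ and $-1$ alternately along each orbit of this translation. So it is
not a polynomial, and $F^{-1}(A)$ is disconnected.

\medskip
For example, Corollary~\ref{cor:lin} applies to the systems
$$\sum_{j=1}^nj^{\,l}f_j(z_j)=b_l,\qquad l=0,\ldots,m-1,$$
for any constants $b_l$ and any $m\le n-2$.

\end{document}
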